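\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sub}{\subseteq}
\newcommand{\St}{\tilde{S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{\bf Affine semigroups and their derivation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
By theorems of Siebert \cite{Si} and of Hauser and M\"uller \cite{HM}, the Lie algebra of vector fields is a complete invariant of normal affine varieties in characteristic 0. Without normality this fails, even for toric varieties. Campillo, Grabowski and M\"uller \cite{CGM} showed that much can still be recovered. Their main theorem \cite[Theorem 1]{CGM} concerns simplicial affine semigroups $S$ whose ring $k[S]$ is Buchsbaum. It says that the Lie algebra $\Der k[S]$ determines the rank of $S$ and a certain semigroup $\St\supseteq S$. They deduce that it determines $S$ itself among the semigroups whose ring is Cohen-Macaulay of dimension $\ge2$, or Gorenstein of dimension 1.

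We give a short proof of this theorem and of both corollaries. It applies to every finitely generated subsemigroup of $\N^n$, so the hypotheses ``simplicial'' and ``Buchsbaum'' can be dropped. The further results of \cite{CGM}, on automorphisms and derivations of the Lie algebra, are not treated here.

The proof in \cite{CGM} describes all roots of the Lie algebra by means of Hochster's standard embedding, Seidenberg's theorem on normalizations, and a combinatorial criterion for the Buchsbaum property. It then splits into two cases. If $S$ has a direct summand $\N$, it invokes isomorphism theorems of Skryabin and Gubeladze. Otherwise it conjugates Cartan subalgebras in a finite dimensional quotient. We need neither these preparations nor the two cases. Our main observation is that, for a nonzero derivation $h_0$ of a domain $A$, the map $f\mapsto fh_0$ embeds $A$ into $\Der A$, compatibly with every derivation commuting with $h_0$. In this way a root space decomposition of the Lie algebra becomes a grading of the ring, and a dimension count turns the grading into a basis of monomials. It only remains to compare two monomial bases of one ring. We do this directly, using two textbook facts: Chevalley's theorem on images of morphisms and the conjugacy of maximal tori.

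Several ideas are borrowed. Reading $\St$ off the root multiplicities, and finishing with a conjugacy theorem in a finite dimensional quotient, both come from \cite{CGM}. Kraft and Regeta \cite[Lemma 2.2]{KR} pass from the adjoint action to the action on functions in the same way as we do, for locally nilpotent vector fields on affine space. The comparison of monomial bases follows Demushkin \cite{De} and Gubeladze \cite{Gu}.

\section{The root spaces}
Let $k$ be an algebraically closed field of characteristic 0. As in \cite{CGM}, an \emph{affine semigroup} is a finitely generated subsemigroup $S\sub\N^n$ containing 0. We write $G=G(S)\sub\Z^n$ for the group it generates, $r=\rk S$ for the rank of $G$, and $\Theta(S)$ for the Lie algebra of $k$-linear derivations of $k[S]=\bigoplus_{s\in S}kt^s$. We exclude $S=0$, which is the only semigroup with $\Theta(S)=0$. Put $M=S\setminus\{0\}$ and
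\[
R(S)=\{\lambda\in G:\ \lambda+M\sub S\},\qquad \St=R(S)\cap\N^n .
\]
This $\St$ is the semigroup considered in \cite{CGM}. It does not depend on the embedding of $S$, because
\begin{equation}\label{tilde}
\St=\{\lambda\in G:\ m\lambda\in R(S)\ \text{for all}\ m\in\N\}.
\end{equation}
Indeed, $\lambda\in\St$ gives $\lambda+M\sub M$, which can be iterated. Conversely, if $m\lambda+s\in\N^n$ for one $s\in M$ and all $m$, then $\lambda\in\N^n$.

Consider the $r$-dimensional vector space $H=H(S)=\Hom(G,k)$, and write $\lambda(h)$ for the value of $h\in H$ at $\lambda\in G$. Since the characteristic is 0, this embeds $G$ into the dual space $H^*$. Each $h\in H$ defines a derivation $t^\lambda\mapsto\lambda(h)t^\lambda$ of $k[G]$ and of $k[S]$, so that $H$ becomes an Abelian subalgebra of $\Theta(S)$. For $\lambda\in H^*$ let
\[
\Theta_\lambda=\{D\in\Theta(S):\ [h,D]=\lambda(h)D\ \text{for all}\ h\in H\}.
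\]
The only commutator we need for the theorem is
\begin{equation}\label{comm}
[h,fh']=h(f)\,h'.
\end{equation}
It holds for any two commuting derivations $h,h'$ of a commutative algebra and any element $f$ of that algebra. The following description is standard, compare \cite[Proposition 3]{CGM} and \cite[Proposition 3.1]{KLL}.

\begin{proposition}\label{roots}
One has $\Theta(S)=\bigoplus_{\lambda\in G}\Theta_\lambda$ with $\Theta_0=H$ and $\Theta_\lambda\sub t^\lambda H$. In particular $\dim\Theta_\lambda\le r$. Moreover,
\[
R(S)=\{\lambda\in H^*:\ \dim\Theta_\lambda=r\}.
\]
\end{proposition}

\begin{proof}
For $D\in\Theta(S)$ the map $S\to k[G]$, $s\mapsto t^{-s}D(t^s)$, is additive and thus extends to $G$. Its coefficient of $t^\lambda$ is an element $h_\lambda\in H$, and almost all $h_\lambda$ vanish because $S$ is finitely generated. Hence $D=\sum t^\lambda h_\lambda$, that is,
\[
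D(t^s)=\sum_\lambda s(h_\lambda)\,t^{\lambda+s}.
\]
As $D$ preserves $k[S]$, so does each summand $t^\lambda h_\lambda$. By \eqref{comm} this summand lies in $\Theta_\lambda$. This gives the decomposition, and for $\lambda\in G$ it shows
\[
\Theta_\lambda=\{t^\lambda h:\ h\in H,\ s(h)=0\ \text{for all}\ s\in S\ \text{with}\ \lambda+s\notin S\}.
\]
Every $s\in M$ is a nonzero linear form on $H$. So $\Theta_\lambda=t^\lambda H$ if and only if $\lambda+M\sub S$.
\end{proof}

\section{Recovery of the semigroup}
We first pass from the Lie algebra to the ring. The rings $k[S_1]$ and $k[S_2]$ need not be isomorphic when their Lie algebras are. But they become so after replacing $S_2$ by a semigroup with the same set $R$.

\begin{proposition}\label{grading}
Suppose that $\Theta(S_1)\simeq\Theta(S_2)$. Then there is an affine semigroup $P\sub\St_2$ with $k[P]\simeq k[S_1]$ and $R(P)=R(S_2)$.
\end{proposition}

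\begin{proof}
Let $A=k[S_1]$ and $r=\rk S_2$. Use the isomorphism to regard $H=H(S_2)$ and its root spaces $\Theta_\lambda$ as subspaces of $\Der A$. As $A$ is a domain, a product $fD$ with $f\in A$ and $D\in\Der A$ vanishes only if one factor does.

Fix $h_0\in H$, $h_0\ne0$. By \eqref{comm} the injection $A\to\Der A$, $f\mapsto fh_0$, is a map of $H$-modules. Since $\Der A$ is the direct sum of its weight spaces, so is $A$:
\[
A=\bigoplus_{\lambda\in G(S_2)}A_\lambda,\qquad
A_\lambda=\{f\in A:\ h(f)=\lambda(h)f\ \text{for all}\ h\in H\}.
\]
By the Leibniz rule this is a grading. Choose nonzero homogeneous generators $f_1,\ldots,f_e$ of the domain $A$. Then $P=\{\lambda:A_\lambda\ne0\}$ is the semigroup generated by their weights, and $P\neq0$ because $h_0\ne0$.

Let $f\in A_\lambda$, $f\ne0$. By \eqref{comm} the $r$-dimensional space $fH$ lies in $\Theta_\lambda$. Proposition \ref{roots} yields $fH=\Theta_\lambda$ and $\lambda\in R(S_2)$. Thus $P\sub R(S_2)$, and $P\sub\St_2$ by \eqref{tilde}. In particular, $P$ is an affine semigroup. For any $g\in A_\lambda$, multiplication by $g/f$ is an endomorphism of $H$, since $gH\sub\Theta_\lambda=fH$. It has an eigenvector $h$, say $gh=cfh$ with $c\in k$, and then $g=cf$. Hence $\dim A_\lambda=1$ for all $\lambda\in P$.

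Choose a point $p$ of the variety of $A$ at which no $f_j$ vanishes. For $\lambda\in P$ the line $A_\lambda$ is spanned by a monomial in the $f_j$, so it contains a unique $x^\lambda$ with $x^\lambda(p)=1$. Uniqueness gives $x^\lambda x^\mu=x^{\lambda+\mu}$, which means $A=k[P]$.

Finally, $h(x^\lambda)=\lambda(h)x^\lambda$ for $h\in H$ shows $H\sub H(P)$ inside $\Der A$. Since $H(P)$ is Abelian, $H(P)\sub\Theta_0=H$. So $P$ and $S_2$ define the same subalgebra $H$, and hence the same root spaces. The two resulting embeddings of $P$ into $H^*$ agree, as both send $\lambda$ to the weight of $x^\lambda$. Now Proposition \ref{roots}, applied to $P$ and to $S_2$, gives $R(P)=R(S_2)$.
\end{proof}

Next we pass from the ring to the semigroup. The following statement is due to Demushkin \cite{De} for normal rings, and to Gubeladze \cite[Theorem 2.1]{Gu} for isomorphisms respecting the augmentations. In \cite[Proposition 6]{CGM} the latter condition is removed for simplicial Buchsbaum rings. We need the general case and prove it in full. The first half of the proof rests on the usual argument that orbits are locally closed, see \cite[Proposition 1.3]{AFKKZ}. The second half is the known argument by maximal tori, see also \cite[Expos\'e VIII, Theorem 3.6.8]{ILO}.

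\begin{proposition}\label{rings}
If $k[S_1]\simeq k[S_2]$ as $k$-algebras, then $S_1\simeq S_2$.
\end{proposition}

\begin{proof}
Identify both rings with one ring $A$, and let $X$ be its variety. The torus $T_i=\Hom(G(S_i),k^*)$ acts on $A$ and on $X$, the monomial belonging to $s\in S_i$ having weight $s$. The nonconstant $S_i$-monomials span the maximal ideal $\mm_i$ of a point $p_i\in X$. A proper $T_i$-stable ideal is spanned by monomials and so lies in $\mm_i$. Hence every nonempty closed $T_i$-stable subset of $X$ contains $p_i$.

We first arrange that $p_1=p_2$. Let $\Gamma\sub\Aut X$ be the group generated by $T_1$ and $T_2$. An orbit $\Gamma p$ is the increasing union of the sets $(T_1T_2)^mp$, each of which is the image of an irreducible variety under a morphism. Their closures become stationary for reasons of dimension. By Chevalley's theorem \cite[4.4]{Hu} the image of a morphism contains a dense open subset of its closure. So the same is true for $\Gamma p$. Now the closure of $\Gamma p_1$ is $\Gamma$-stable, hence contains $p_2$, and vice versa. Thus $\Gamma p_1$ and $\Gamma p_2$ contain dense open subsets of the same closed set, and they meet. Changing the identification by an element of $\Gamma$, we may assume $\mm_1=\mm_2=\mm$.

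Both tori now act on the finite dimensional algebra $Q=A/\mm^d$. The $S_i$-monomials outside $\mm^d$ form a basis of $Q$. Let $W_i\sub S_i$ be the set of their exponents. Any given finite subset of $S_i$ lies in $W_i$ for large $d$. We claim that, for large $d$, each $T_i$ is a maximal torus of the linear algebraic group $\Aut Q$.

Let $s_1,\ldots,s_e$ generate $S_i$. The kernel of the corresponding surjection $\Z^e\to G(S_i)$ is generated by finitely many differences $u-v$ with $u,v\in\N^e$. Take $d$ so large that $W_i$ contains the $s_j$ and, for each of these differences, the element $s=\sum u_js_j=\sum v_js_j$. Since $W_i$ generates the character group $G(S_i)$, the torus $T_i$ embeds into $\Aut Q$. Suppose that $\phi\in\Aut Q$ commutes with $T_i$. The weight spaces of $Q$ are lines, so $\phi(t^{s_j})=c_jt^{s_j}$ with $c_j\in k^*$. Applying $\phi$ to $t^s$, which is nonzero in $Q$, gives $\prod c_j^{u_j}=\prod c_j^{v_j}$. Hence $s_j\mapsto c_j$ extends to a homomorphism $G(S_i)\to k^*$. As the $t^{s_j}$ generate $Q$, this means $\phi\in T_i$, and the claim follows.

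Any two maximal tori of a linear algebraic group are conjugate \cite[21.3]{Hu}. A conjugation carrying $T_1$ to $T_2$ induces an isomorphism $G(S_1)\to G(S_2)$ of character groups which matches the weights of $Q$. So it maps $W_1$ onto $W_2$, and therefore $S_1$ onto $S_2$.
\end{proof}

\begin{theorem}\label{main}
Let $S_1,S_2$ be affine semigroups with $\Theta(S_1)\simeq\Theta(S_2)$. Then some isomorphism $G(S_1)\to G(S_2)$ maps $R(S_1)$ onto $R(S_2)$ and $\St_1$ onto $\St_2$. In particular, $\rk S_1=\rk S_2$ and $\St_1\simeq\St_2$.
\end{theorem}

\begin{proof}
Take $P$ from Proposition \ref{grading}. By Proposition \ref{rings} there is an isomorphism $S_1\to P$. Its extension $G(S_1)\to G(P)$ maps $R(S_1)$ onto $R(P)=R(S_2)$. The latter set generates both $G(P)$ and $G(S_2)$, so these groups coincide. By \eqref{tilde} the isomorphism maps $\St_1$ onto $\St_2$.
\end{proof}

\begin{corollary}\label{cm}
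Let $k[S_1]$ and $k[S_2]$ be Cohen-Macaulay of dimension $\ge2$. If $\Theta(S_1)\simeq\Theta(S_2)$, then $S_1\simeq S_2$.
\end{corollary}

\begin{proof}
It suffices to show $\St=S$ for such a ring $A=k[S]$. The maximal ideal spanned by the nonconstant monomials contains a regular sequence $a,b$. For $\lambda\in\St$ both $t^\lambda a$ and $t^\lambda b$ lie in $A$. From $b\,(t^\lambda a)=a\,(t^\lambda b)$ we get $t^\lambda a\in aA$, so $\lambda\in S$.
\end{proof}

\begin{examples}
(i) The product of a cuspidal cubic with the quadric cone $xy=zw$ is a Cohen-Macaulay toric variety which is neither normal nor simplicial. Corollary \ref{cm} applies to it.

(ii) (\cite[section 3]{CGM}) For both $S=\N\setminus\{1\}$ and $S=\N\setminus\{1,2\}$ one has $R(S)=\N$, so the two Lie algebras coincide. Thus $P$ may differ from $S_2$ in Proposition \ref{grading}, and Corollary \ref{cm} does not extend to curves.
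\end{examples}

For curves we recover the second corollary of \cite{CGM}. Let $S$ be a numerical semigroup, that is, a subsemigroup of $\N$ with finite complement. Let $F$ be the largest integer outside $S$. By Kunz \cite{Ku}, the ring $k[S]$ is Gorenstein if and only if, for every $z\in\Z$, exactly one of $z$ and $F-z$ lies in $S$. Write $L=[\Theta(S),\Theta(S)]$.

\begin{corollary}
For a numerical semigroup $S$ with $k[S]$ Gorenstein, the Lie algebra $B=\Theta(S)/[L,L]$ is finite dimensional and determines $S$ among all such semigroups. In particular, so does $\Theta(S)$.
\end{corollary}

\begin{proof}
Clearly $S\cup\{F\}\sub R(S)$. If $z\notin S\cup\{F\}$, then $F-z\in M$ and $z+(F-z)\notin S$. Hence $R(S)=S\cup\{F\}$. By Proposition \ref{roots} the derivations $D_\lambda=t^{\lambda+1}\partial_t$, $\lambda\in R(S)$, form a basis of $\Theta(S)$, and $[D_\lambda,D_\mu]=(\mu-\lambda)D_{\lambda+\mu}$. For $S=\N$ we have $F=-1$, which gives $L=\Theta(S)$ and $B=0$.

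Now let $S\ne\N$, so that $R(S)=\St$ and $L$ is spanned by the $D_\lambda$ with $\lambda>0$. Let $E$ be the set of positive elements of $\St$ which are not a sum of two distinct positive elements of $\St$. It is finite and generates $\St$. The classes of $D_0$ and of the $D_\lambda$, $\lambda\in E$, form a basis of $B$, so $B\ne0$. The derived algebra $[B,B]=L/[L,L]$ is Abelian, and every element outside it acts on it with set of eigenvalues $cE$ for some $c\in k^*$. As $E$ consists of positive integers with greatest common divisor 1, the algebra $B$ determines $E$, and hence $\St$.

By Kunz's criterion $\N\setminus S$ has $(F+1)/2$ elements, so $\N\setminus\St$ has $(F-1)/2$ elements. Thus $\St$ determines $F$, and $S=\St\setminus\{F\}$.
\end{proof}

\end{document}
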